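\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}_{\tau}}
\newcommand{\cS}{\mathcal{S}_{N}}
\newcommand{\cY}{\mathcal{Y}(\tau)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\form}[2]{\langle #1,#2\rangle_{\TT}}

\title{A Short Construction of the Orthogonality Measure\\
on the Torus for Vector-Valued Jack Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunkl proved that the nonsymmetric Jack polynomials with values in an
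irreducible module of the symmetric group are orthogonal for a positive
matrix-valued measure on the $N$-torus, when the parameter is smaller in
absolute value than the reciprocal of the largest hook-length. This paper gives
a short self-contained proof, which includes the norm formula and the two
endpoint values of the parameter. As in Favard's theorem, the integral of a
Laurent polynomial is defined to be the constant term of its expansion in the
polynomials to be made orthogonal. Invariance, orthogonality and the norms are
deduced from this definition, and the spectral theorem supplies the measure.

\medskip\noindent
\emph{Key words:} nonsymmetric Jack polynomials; matrix-valued measure;
symmetric group modules; Favard's theorem

\noindent
\emph{Mathematics Subject Classification:} 33C52; 20C30; 42B10; 46G10
\end{abstract}

\section{Introduction}

The nonsymmetric Jack polynomials in $N$ variables are the joint eigenfunctions
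of a family of differential-reflection operators depending on a parameter
$\kappa$. They are orthogonal on the torus
$\TT^{N}:=\{x\in\mathbb{C}^{N}\colon |x_{1}|=\dots=|x_{N}|=1\}$ for the measure
\[
\prod_{1\le i<j\le N}|x_{i}-x_{j}|^{2\kappa}\,\dd m(x),\qquad \kappa>-\frac1N,
\]
where $\dd m$ is normalized Haar measure; see Opdam~\cite{Opdam1995}.
Griffeth~\cite{Griffeth2010} extended the theory to polynomials with values in
an irreducible module, and the case of the symmetric group was developed by
Dunkl~\cite{Dunkl2010} and by Dunkl and Luque~\cite{DunklLuque2011}. In this
setting there is no evident weight function to start from. Nevertheless
Dunkl~\cite[Theorem~4.10]{Dunkl2016} proved that, for a module labeled by a
partition $\tau$ with largest hook-length $h_{\tau}$ and for
$-1/h_{\tau}<\kappa<1/h_{\tau}$, there is a positive matrix-valued measure
$\mu$ such that the polynomials are mutually orthogonal for
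\[
\int_{\TT^{N}}f(x)^{\ast}\,\dd\mu(x)\,g(x),
\]
with norms given by explicit products. He later used this theorem in showing
that $\mu$ has no singular part~\cite{Dunkl2017}. The same bound on $\kappa$ had
been found by Etingof and Stoica~\cite{EtingofStoica2009} for the covariant form,
in which $x_{i}$ is adjoint to a Dunkl operator.

The proof in~\cite{Dunkl2016} starts from the norms. A product formula is adapted
from the one for the covariant form and is taken as the definition of an inner
product. Its invariance is then verified along the edges of a Yang--Baxter graph,
by means of results from~\cite{Dunkl2010,DunklLuque2011} and the explicit action
of the simple reflections on tableaux. Finally a matrix version of Bochner's
theorem is proved and applied.

In this paper we start from the integral. If $\mu$ exists and has total mass $I$,
then every nonconstant Jack polynomial integrates to zero. So
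$\int\dd\mu\,g$ must equal $Pg$, the constant term in the expansion of $g$ in Jack
polynomials. We use $P$ to define the form. Its invariance and the
self-adjointness of the operators each take a few lines, and the norms then
follow from the theorem of Pythagoras. Because the form exists before any norm is
computed, there are no compatibility conditions to check, and the edges of the
graph that change the tableau are never needed. We quote only two facts: the
eigenvalues of the Jucys--Murphy elements, and the spectral theorem.

The ingredients have earlier sources. Defining a functional by its values on the
polynomials is the device in the proof of Favard's theorem
\cite[Chapter~I, Section~4]{Chihara1978}. Cherednik similarly obtains invariant
forms on the scalar polynomial representation of a double affine Hecke algebra
from functionals called coinvariants; see~\cite{CherednikHicks2022,CherednikMa2009}.
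The recursions for the polynomials are those of Knop and
Sahi~\cite{KnopSahi1997} and Cherednik~\cite{Cherednik1997}, in the vector-valued
form of~\cite{DunklLuque2011,Griffeth2010}. Triangularity goes back
to~\cite{Griffeth2010,Opdam1995}, and the effect of one step of the recursion on
a norm is computed as in~\cite{Dunkl2016,Griffeth2010}. The contribution here is
the construction of the torus form from $P$, and the resulting shorter proof.

Section~\ref{sec2} constructs the polynomials. This material is known, and we
prove it so that nothing depends on the papers above. Section~\ref{sec3} is the
core of the argument: it defines the form and computes the norms.
Section~\ref{sec4} produces the measure and identifies its Fourier--Stieltjes
coefficients.

\section{Vector-valued Jack polynomials}\label{sec2}

Let $\tau$ be a partition of $N\ge2$ with $\ell(\tau)$ rows, and put
$h_{\tau}:=\tau_{1}+\ell(\tau)-1$. The same letter $\tau$ denotes the
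corresponding irreducible representation of the symmetric group $\cS$ on a
complex space $V_{\tau}$, with invariant inner product
$\langle\cdot,\cdot\rangle_{0}$. All forms are conjugate-linear in the first
variable.

Let $\cY$ be the set of fillings of the diagram of $\tau$ by $1,\dots,N$ that
decrease along rows and down columns. The \emph{content} $c(i,T)$ is the column
index minus the row index of the entry $i$ in $T\in\cY$. The contents determine
$T$, they satisfy $c(i,T)\ne c(i+1,T)$, and they lie in the interval
$[1-\ell(\tau),\tau_{1}-1]$, whose length is $h_{\tau}-1$. The space $V_{\tau}$
has an orthogonal basis, identified with $\cY$, such that
\[
\tau(\omega_{i})T=c(i,T)\,T,\qquad\text{where}\quad \omega_{i}:=\sum_{j>i}(i,j)
\]
(see~\cite{Murphy1981,OkounkovVershik2005}). Unless stated otherwise, $\kappa$ is
real and
\[
0<|\kappa|\le 1/h_{\tau}.
\]

\subsection{The operators}

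Let $\cL$ be the space of $V_{\tau}$-valued Laurent polynomials, spanned by
$x^{\alpha}\otimes v$ with $\alpha\in\ZZ^{N}$ and $v\in V_{\tau}$. We identify $v$
with the constant $1\otimes v$. The group acts by
$w(x^{\alpha}\otimes v)=x^{w\alpha}\otimes\tau(w)v$, where
$(w\alpha)_{i}=\alpha_{w^{-1}(i)}$. Write $s_{i}:=(i,i+1)$ and
$w_{0}:=(1\,2\,\cdots\,N)$, and set
\[
\pi:=x_{N}w_{0}^{-1},\qquad
\Phi(a_{1},\dots,a_{N}):=(a_{2},\dots,a_{N},a_{1}+1).
\]
Thus $\pi(x^{\alpha}\otimes v)=x^{\Phi\alpha}\otimes\tau(w_{0}^{-1})v$.

\begin{Definition}
For $1\le i\le N$ the Dunkl and Cherednik--Dunkl operators on $\cL$ are
\begin{gather*}
\cD_{i}(x^{\alpha}\otimes v):=\frac{\partial x^{\alpha}}{\partial x_{i}}\otimes v
+\kappa\sum_{j\ne i}\frac{x^{\alpha}-x^{(i,j)\alpha}}{x_{i}-x_{j}}\otimes\tau(i,j)v,\\
\cU_{i}:=x_{i}\cD_{i}+1+\kappa\omega_{i}=\cD_{i}x_{i}-\kappa\sum_{j<i}(i,j).
\end{gather*}
\end{Definition}

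The definition gives $w\cD_{i}=\cD_{w(i)}w$ and
$\cD_{i}x_{j}=x_{j}\cD_{i}-\kappa(i,j)$ for $j\ne i$. Hence, for $1\le i<N$,
\begin{gather}
s_{i}\cU_{i}s_{i}=\cU_{i+1}+\kappa s_{i},\qquad
s_{i}\cU_{i+1}s_{i}=\cU_{i}-\kappa s_{i},\qquad
s_{i}\cU_{j}s_{i}=\cU_{j}\quad(j\ne i,i+1),\label{rels}\\
\pi^{-1}\cU_{i}\pi=\cU_{i+1},\qquad \pi^{-1}\cU_{N}\pi=\cU_{1}+1.\label{relpi}
\end{gather}
To obtain~\eqref{relpi}, conjugate the identities
$x_{N}^{-1}\cU_{i}x_{N}=\cU_{i}-\kappa(i,N)$ and
$x_{N}^{-1}\cU_{N}x_{N}=\cD_{N}x_{N}+1$ by $w_{0}$.

Say that $f\in\cL$ (possibly zero) has \emph{weight} $\eta$ if
$\cU_{j}f=\eta(j)f$ for all $j$. In that case $\pi^{\pm1}f$ has weight
$\Phi^{\pm1}\eta$, by~\eqref{relpi}. If also $\eta(i)\ne\eta(i+1)$, then
by~\eqref{rels}
\begin{equation}\label{intertwine}
(s_{i}-b)f\ \text{ has weight }\ s_{i}\eta,\qquad\text{where}\quad
b:=\frac{\kappa}{\eta(i)-\eta(i+1)}.
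\end{equation}

\subsection{Jumps and steps}

For $\alpha\in\ZZ^{N}$ the \emph{rank function} is the permutation
$r_{\alpha}(i):=\#\{j\colon\alpha_{j}>\alpha_{i}\}+\#\{j\le i\colon\alpha_{j}=\alpha_{i}\}$.
For $i\ne j$ put
\[
m_{ij}(\alpha):=\begin{cases}\alpha_{i}-\alpha_{j},&i<j,\\
\alpha_{i}-\alpha_{j}-1,&i>j.\end{cases}
\]
Then $m_{ij}+m_{ji}=-1$, and $m_{ij}\ge0$ exactly when
$r_{\alpha}(i)<r_{\alpha}(j)$.

A \emph{jump} replaces $\alpha$ by $\Phi^{\pm1}\alpha$. A \emph{step} replaces
$\alpha$ by $s_{i}\alpha$, and is allowed when $\alpha_{i}<\alpha_{i+1}$. These
moves relabel the numbers $m_{jk}$:
\begin{equation}\label{moves}
\begin{aligned}
m_{jk}(\Phi\alpha)&=m_{w_{0}(j),w_{0}(k)}(\alpha),&\qquad
r_{\Phi\alpha}&=r_{\alpha}w_{0},\\
m_{jk}(s_{i}\alpha)&=m_{s_{i}(j),s_{i}(k)}(\alpha)\quad(\{j,k\}\ne\{i,i+1\}),&\qquad
r_{s_{i}\alpha}&=r_{\alpha}s_{i}.
\end{aligned}
\end{equation}
For the exceptional pair in a step,
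$m_{i,i+1}(s_{i}\alpha)=m_{i+1,i}(\alpha)+1=\alpha_{i+1}-\alpha_{i}\ge1$.

\begin{Lemma}\label{reach}
Every $\alpha\in\ZZ^{N}$ can be reached from $\mathbf{0}$ by jumps and steps.
\end{Lemma}

\begin{proof}
Since $\Phi^{N}$ adds $1$ to each entry, we may assume that all $\alpha_{i}\ge0$
and use induction on $\sum_{i}\alpha_{i}$. If $\alpha_{k}$ is the last nonzero
entry, then $\alpha$ arises from
$(\alpha_{k}-1,\alpha_{1},\dots,\alpha_{k-1},0,\dots,0)$ by the jump $\Phi$
followed by the steps $s_{N-1},\dots,s_{k}$.
\end{proof}

\subsection{The eigenfunctions}

For $\alpha\in\ZZ^{N}$ and $T\in\cY$ define the \emph{leading term} and the
\emph{spectral vector} by
\[
u_{\alpha,T}:=x^{\alpha}\otimes\tau(r_{\alpha}^{-1})T,\qquad
\xi_{\alpha,T}(i):=\alpha_{i}+1+\kappa c(r_{\alpha}(i),T).
\]
The $u_{\alpha,T}$ form a basis of $\cL$. Call $u_{\beta,T'}$ \emph{lower} than
$u_{\alpha,T}$ if $H(\beta)<H(\alpha)$, where
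$H(\alpha):=\sum_{k}(\alpha_{k}-k/N)^{2}$. Each basis element has only finitely
many lower ones.

\begin{Lemma}\label{separate}
If $\xi_{\alpha,T}(i)=\xi_{\beta,T'}(j)$, then $\alpha_{i}=\beta_{j}$. The
spectral vectors are pairwise distinct, and
$\xi_{\alpha,T}(i)\ne\xi_{\alpha,T}(i+1)$ for $1\le i<N$.
\end{Lemma}

\begin{proof}
The equation gives $|\alpha_{i}-\beta_{j}|\le|\kappa|(h_{\tau}-1)<1$. So
$\xi_{\alpha,T}$ determines $\alpha$, hence all the contents, hence $T$. If
$\xi_{\alpha,T}(i)=\xi_{\alpha,T}(i+1)$, then $\alpha_{i}=\alpha_{i+1}$ and
$r_{\alpha}(i+1)=r_{\alpha}(i)+1$. Two consecutive entries of $T$ would then have
equal contents, which is impossible.
\end{proof}

\begin{Lemma}\label{triangular}
$\cU_{i}u_{\alpha,T}=\xi_{\alpha,T}(i)\,u_{\alpha,T}+{}$lower terms.
\end{Lemma}

\begin{proof}
By definition
\begin{equation}\label{Umonomial}
\cU_{i}(x^{\alpha}\otimes v)=(\alpha_{i}+1)x^{\alpha}\otimes v
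+\kappa\sum_{j\ne i}x^{\alpha}\,
\frac{1-(x_{j}/x_{i})^{m_{ij}+1}}{1-x_{j}/x_{i}}\otimes\tau(i,j)v.
\end{equation}
With $t=x_{j}/x_{i}$, the quotient is $\sum_{n=0}^{m_{ij}}t^{n}$ if $m_{ij}\ge0$,
and $-\sum_{n=1}^{m_{ji}}t^{-n}$ otherwise. So every monomial other than
$x^{\alpha}$ has the form $x^{\beta}=x^{\alpha}(x_{q}/x_{p})^{n}$ with
$1\le n\le m_{pq}$, and then
\[
H(\alpha)-H(\beta)=2n\big(\alpha_{p}-\alpha_{q}+(q-p)/N-n\big)>2n(m_{pq}-n)\ge0.
\]
The terms that contribute to $x^{\alpha}$ are those with
$r_{\alpha}(j)>r_{\alpha}(i)$. Its coefficient is therefore
$(\alpha_{i}+1)v+\kappa\tau(r_{\alpha}^{-1}\omega_{r_{\alpha}(i)}r_{\alpha})v$.
Now take $v=\tau(r_{\alpha}^{-1})T$.
\end{proof}

\begin{Proposition}\label{jack}
For each $(\alpha,T)$ there is a unique
$\zeta_{\alpha,T}=u_{\alpha,T}+{}$lower terms having weight $\xi_{\alpha,T}$.
These form a basis of $\cL$, and every joint eigenfunction of the $\cU_{i}$ is a
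multiple of one of them. Moreover $\zeta_{\mathbf{0},T}=T$,
$\zeta_{\Phi\alpha,T}=\pi\zeta_{\alpha,T}$, and for $\alpha_{i}<\alpha_{i+1}$
\begin{equation}\label{step}
s_{i}\zeta_{\alpha,T}=\zeta_{s_{i}\alpha,T}+b\,\zeta_{\alpha,T},\qquad
b=\frac{\kappa}{\xi_{\alpha,T}(i)-\xi_{\alpha,T}(i+1)}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $f\ne0$ have weight $\eta$, and let $u_{\alpha,T}$ occur in $f$ with
$H(\alpha)$ maximal. Lemma~\ref{triangular} gives $\eta=\xi_{\alpha,T}$, and by
Lemma~\ref{separate} only one pair $(\alpha,T)$ has this property. Thus an element
of weight $\xi_{\alpha,T}$ is a multiple of $u_{\alpha,T}$ plus lower terms, and it
is determined by its $x^{\alpha}$-term.

For existence we use Lemma~\ref{reach}, starting from $\zeta_{\mathbf{0},T}=T$.
Suppose that $\zeta_{\alpha,T}$ exists. By~\eqref{moves}, the polynomial
$\pi^{\pm1}\zeta_{\alpha,T}$ has weight $\xi_{\Phi^{\pm1}\alpha,T}$ and its
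$x^{\Phi^{\pm1}\alpha}$-term is $u_{\Phi^{\pm1}\alpha,T}$. So it is
$\zeta_{\Phi^{\pm1}\alpha,T}$. If $\alpha_{i}<\alpha_{i+1}$, then
$(s_{i}-b)\zeta_{\alpha,T}$ has weight $\xi_{s_{i}\alpha,T}$,
by~\eqref{intertwine} and~\eqref{moves}. Its $x^{s_{i}\alpha}$-term is
$s_{i}u_{\alpha,T}=u_{s_{i}\alpha,T}$, because $H(s_{i}\alpha)>H(\alpha)$. So it is
$\zeta_{s_{i}\alpha,T}$. The basis property follows from triangularity.
\end{proof}

The $\zeta_{\alpha,T}$ are the \emph{vector-valued nonsymmetric Jack polynomials}.
They agree with those of~\cite{Dunkl2016}, which satisfy the same recursions. At
$\kappa=0$ the recursions give $\zeta_{\alpha,T}=u_{\alpha,T}$, and we take this as
the definition for that value.

\section{The Hermitian form}\label{sec3}

\begin{Definition}\label{defform}
Let $P\colon\cL\to V_{\tau}$ be the linear map with $P\zeta_{\mathbf{0},T}=T$ and
$P\zeta_{\alpha,T}=0$ for $\alpha\ne\mathbf{0}$. Define a sesquilinear form on
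$\cL$ by
\[
\form{x^{\alpha}\otimes v}{g}:=\langle v,P(x^{-\alpha}g)\rangle_{0},\qquad
\alpha\in\ZZ^{N},\quad v\in V_{\tau},\quad g\in\cL.
\]
\end{Definition}

We do not yet know that this form is Hermitian. That will follow from
Theorem~\ref{norms}.

\begin{Proposition}\label{invariance}
For $f,g\in\cL$, $w\in\cS$ and $1\le j\le N$,
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $\form{x_{j}f}{x_{j}g}=\form{f}{g}=\form{wf}{wg}$,
\item[$(2)$] $\form{\cU_{j}f}{g}=\form{f}{\cU_{j}g}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Invariance under $x_{j}$ is built into the definition. For
$\alpha\ne\mathbf{0}$, formula~\eqref{intertwine} writes $s_{i}\zeta_{\alpha,T}$ as
a multiple of $\zeta_{\alpha,T}$ plus an element of weight $s_{i}\xi_{\alpha,T}$.
By Proposition~\ref{jack} and Lemma~\ref{separate}, that element is a multiple of
some $\zeta_{s_{i}\alpha,T'}$, and $s_{i}\alpha\ne\mathbf{0}$. So $\cS$ preserves
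$\ker P$ as well as $V_{\tau}$, that is, it commutes with $P$. Hence
\[
\form{w(x^{\alpha}\otimes v)}{wg}
=\langle\tau(w)v,Pw(x^{-\alpha}g)\rangle_{0}
=\langle v,P(x^{-\alpha}g)\rangle_{0}.
\]

(2) Let $M$ be the space of all $f$ for which (2) holds for every $g$ and $j$. It
contains $V_{\tau}$, because $P$ commutes with $\cU_{j}$, and $\cU_{j}$ acts on
$V_{\tau}$ as the self-adjoint operator $1+\kappa\tau(\omega_{j})$. Let $\sigma$ be
one of the operators $s_{i}$, $\pi$, $\pi^{-1}$; it preserves the form by~(1).
By~\eqref{rels} and~\eqref{relpi} we have
$\sigma^{-1}\cU_{j}\sigma=\cU_{k}+R$ for some $k$ and some
$R\in\{0,\pm1,\pm\kappa s_{i}\}$. Here $R$ is self-adjoint, since $s_{i}$ is an
involution preserving the form. So for $f\in M$
\[
\form{\cU_{j}\sigma f}{\sigma g}=\form{(\cU_{k}+R)f}{g}
=\form{f}{(\cU_{k}+R)g}=\form{\sigma f}{\cU_{j}\sigma g},
\]
which shows that $\sigma f\in M$. The group generated by the $s_{i}$ and $\pi$
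contains multiplication by every monomial. Therefore $M=\cL$.
\end{proof}

\begin{Theorem}\label{norms}
The $\zeta_{\alpha,T}$ are mutually orthogonal, and
$\form{\zeta_{\alpha,T}}{\zeta_{\alpha,T}}=\nu(\alpha,T)\langle T,T\rangle_{0}$,
where
\begin{equation}\label{nu}
\nu(\alpha,T):=\prod_{i\ne j}\ \prod_{1\le n\le m_{ij}(\alpha)}
\left(1-\frac{\kappa^{2}}
{\big(n+\kappa c(r_{\alpha}(i),T)-\kappa c(r_{\alpha}(j),T)\big)^{2}}\right).
\end{equation}
The form is Hermitian and positive semidefinite. It is positive definite when
$|\kappa|<1/h_{\tau}$.
\end{Theorem}

\begin{proof}
The spectral vectors are real and distinct, so Proposition~\ref{invariance}(2)
gives orthogonality. The norm formula holds for $\alpha=\mathbf{0}$, and by
Lemma~\ref{reach} it suffices to compare its two sides under the moves.

A jump does not change the norm, since $\pi$ preserves the form.
By~\eqref{moves} it only permutes the factors of $\nu$. For a step, take the
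squared norm of both sides of~\eqref{step} to get
\[
\form{\zeta_{s_{i}\alpha,T}}{\zeta_{s_{i}\alpha,T}}
=(1-b^{2})\form{\zeta_{\alpha,T}}{\zeta_{\alpha,T}}.
\]
By~\eqref{moves} the step permutes the factors of $\nu$ and adds one more, that
for the pair $(i,i+1)$ with $n=\alpha_{i+1}-\alpha_{i}$. Its denominator is
$(\xi_{\alpha,T}(i+1)-\xi_{\alpha,T}(i))^{2}$, so the new factor is $1-b^{2}$.

Finally, for $n\ge1$ and any two contents $c$, $c'$,
\[
n+\kappa c-\kappa c'\ge1-|\kappa|(h_{\tau}-1)\ge|\kappa|,
\]
and the last inequality is strict when $|\kappa|<1/h_{\tau}$. So the Gram matrix
of the basis $\{\zeta_{\alpha,T}\}$ is diagonal with nonnegative entries, and the
entries are positive in the strict case.
\end{proof}

For $|\kappa|<1/h_{\tau}$ this is exactly the form of
\cite[Definition~3.1]{Dunkl2016}. Indeed, if $\alpha$ is nonincreasing then
$r_{\alpha}$ is the identity, and~\eqref{nu} runs over $i<j$ and
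$1\le n\le\alpha_{i}-\alpha_{j}$. For general $\alpha$, with nonincreasing
rearrangement $\alpha^{+}$, the product $\nu(\alpha,T)$ is obtained from
$\nu(\alpha^{+},T)$ by omitting the factors
$1-\kappa^{2}(\xi_{\alpha,T}(j)-\xi_{\alpha,T}(i))^{-2}$ with $i<j$ and
$\alpha_{i}<\alpha_{j}$. The product of the omitted factors is the quantity called
$\mathcal{E}_{1}(\alpha,T)\mathcal{E}_{-1}(\alpha,T)$ there.

At $\kappa=0$ the map $P$ is the ordinary constant term and
$\form{f}{g}=\int\langle f,g\rangle_{0}\,\dd m$. So
Proposition~\ref{invariance}(1) and Theorem~\ref{norms} hold for that value too.

\section{The measure and its Fourier--Stieltjes coefficients}\label{sec4}

We use the spectral theorem in the following form: for commuting unitary operators
$X_{1},\dots,X_{N}$ on a Hilbert space there is a projection-valued Borel measure
$E$ on $\TT^{N}$ with $X^{\gamma}=\int x^{\gamma}\,\dd E(x)$ for all
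$\gamma\in\ZZ^{N}$. (This is \cite[Theorem~12.22]{Rudin1991}, applied to the
$C^{\ast}$-algebra they generate.)

Write vectors and operators on $V_{\tau}$ in the orthonormal basis
$\{\langle T,T\rangle_{0}^{-1/2}T\}$. For a matrix $\mu=[\mu_{T,T'}]$ of complex
Borel measures, $\int f^{\ast}\,\dd\mu\,g$ means
$\sum_{T,T'}\int\overline{f_{T}}\,g_{T'}\,\dd\mu_{T,T'}$. We call $\mu$
\emph{positive} if every matrix $\mu(S)$ is positive semidefinite. On $\TT^{N}$ the
Borel and Baire sets coincide.

\begin{Theorem}\label{main}
Suppose $-1/h_{\tau}\le\kappa\le1/h_{\tau}$. There is a positive matrix-valued
measure $\mu$ on $\TT^{N}$ such that
\[
\form{f}{g}=\int_{\TT^{N}}f(x)^{\ast}\,\dd\mu(x)\,g(x),\qquad f,g\in\cL.
\]
In particular the $\zeta_{\alpha,T}$ are mutually orthogonal for $\mu$, with
squared norms $\nu(\alpha,T)\langle T,T\rangle_{0}$. No other matrix of measures
with total mass $I$ makes them mutually orthogonal. The Fourier--Stieltjes
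coefficients $A_{\gamma}:=\int x^{-\gamma}\,\dd\mu$ are given by
\begin{equation}\label{fourier}
A_{\gamma}v=P(x^{-\gamma}\otimes v),\qquad\gamma\in\ZZ^{N},\quad v\in V_{\tau}.
\end{equation}
\end{Theorem}

\begin{proof}
By Theorem~\ref{norms} we can divide $\cL$ by the null vectors of the form and
complete it to a Hilbert space $\mathcal{H}$. By Proposition~\ref{invariance}(1),
the multiplications by $x_{1},\dots,x_{N}$ induce commuting unitary operators
$X_{1},\dots,X_{N}$ on $\mathcal{H}$. Let $E$ be their spectral measure, let
$J\colon V_{\tau}\to\mathcal{H}$ be the isometric inclusion of the constants, and
set $\mu(S):=J^{\ast}E(S)J$. Then $\mu$ is positive, $\mu(\TT^{N})=I$, and
\[
\form{x^{\alpha}\otimes v}{x^{\beta}\otimes v'}
=\langle Jv,X^{\beta-\alpha}Jv'\rangle_{\mathcal{H}}
=\int_{\TT^{N}}(x^{\alpha}v)^{\ast}\,\dd\mu(x)\,(x^{\beta}v').
\]
The integral formula follows by sesquilinearity.

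Now let $\mu'$ be any matrix of measures with total mass $I$ for which the
$\zeta_{\alpha,T}$ are mutually orthogonal. Orthogonality to the constants gives
$\int\dd\mu'\,\zeta_{\alpha,T}=P\zeta_{\alpha,T}$ for all $(\alpha,T)$, hence
$\int\dd\mu'\,g=Pg$ for all $g\in\cL$. So the coefficients of $\mu'$ are given
by~\eqref{fourier}, and they determine $\mu'$.
\end{proof}

\begin{Example}
Applying $P\cU_{i}=\cU_{i}P$ to~\eqref{Umonomial} gives linear relations among the
$A_{\gamma}$. For instance
$\cU_{1}(x_{1}^{-1}x_{2}\otimes v)=-\kappa\,\tau(1,2)v$, and so
\[
A_{(1,-1,0,\dots,0)}=-\kappa\big(I+\kappa\tau(\omega_{1})\big)^{-1}\tau(1,2).
\]
This agrees with the value found in \cite[Section~5]{Dunkl2016}.
\end{Example}

\end{document}
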